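\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{facts}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{que}[thm]{Question}

\title[Elliptic surfaces without 1-handles]{Exotic elliptic surfaces without 1-handles: a proof without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R65, 57R55}
\keywords{handle decomposition, elliptic surfaces, knot-surgery, log-transformation}

\begin{document}

\begin{abstract}
Tange proved that the knot-surgery $E(n)_K$ has a handle decomposition without 1-handles when the bridge number satisfies $b(K)\le 9n$.
In this article we give a short proof that uses no Kirby diagram and works for $b(K)\le 12n-1$.
In particular $E(1)_{10,11}$ needs no 1-handles, which answers a question of Tange.
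The same argument removes the 1-handles of $E(n)_{p,q}$ for every $n$ when $\gcd(p,q)=1$ and $\min\{p,q\}\le 9$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Handle decompositions of simply-connected 4-manifolds}
A closed connected manifold built without 1-handles is simply connected.
In dimension four the converse is a well-known problem.

\begin{prob}[{\cite[Problem 4.18]{Kir}}]
Can every closed simply-connected smooth 4-manifold be built without 1-handles?
Can the 3-handles be avoided at the same time?
\end{prob}

This article concerns the first question only.

\subsection{Earlier work on $E(n)_K$ and $E(n)_{p,q}$}
Let $E(n)$, $n\ge1$, be the simply-connected elliptic surface with Euler characteristic $12n$ and no multiple fibers.
Its knot-surgeries $E(n)_K$ and double log-transformations $E(n)_{p,q}$ are the usual test cases for the problem.

Harer, Kas and Kirby \cite{HKK} expected that $E(1)_{2,3}$ would need 1-handles.
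Akbulut \cite{Akb} and Yasui \cite{Yas} showed that it does not.
Yasui treated $E(n)_{p,q}$ for $(p,q)=(2,3),(2,5),(3,4),(4,5)$, and Kusuda \cite{Kus} added $(5,6),(6,7),(7,8),(8,9)$ for $n\ge4,5,9,24$ respectively.
Tange \cite{Tan} removed the 1-handles of $E(n)_K$ for all knots with bridge number $b(K)\le 9n$, and those of $E(n)_{p,q}$ for $\min\{p,q\}\le4$.
Both 1- and 3-handles of $E(n)_K$ have since been removed by Monden and Yabuguchi \cite{MY} for the torus knots $T_{2,2h+1}$, and by Lee and Yun \cite{LY} for fibered 2-bridge knots and Stallings knots.

\subsection{Main results}
Since $9n\le 12n-1$, the following contains the main theorem of \cite{Tan}.

\begin{thm}\label{main}
If a knot $K\subset S^3$ satisfies $b(K)\le 12n-1$, then $E(n)_K$ has a handle decomposition without 1-handles.
\end{thm}

The plan of canceling the 1-handles given by the bridges against vanishing cycles is Tange's, who credits Akbulut and Yasui for the inspiration.
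To carry it out, he puts $K$ in a normal form with a pure braid and builds Akbulut's diagram \cite{A} of the surgery one braid generator at a time.
He also rewrites the monodromy to find $9n$ parallel vanishing cycles, and slides these into canceling position.

We replace these steps by one observation.
\emph{The vanishing cycles need not be parallel. It is enough that each meets one fixed vanishing cycle once.}
A single Hurwitz move arranges this for all of them.
They are then already in canceling position for the product handle decomposition of (knot exterior)$\times S^1$.
Neither the braid nor any framing enters the argument.

The case $(10,11)$ of the next statement answers \cite[Question 1.5]{Tan}.

\begin{cor}
For coprime positive integers $p,q$ with $\min\{p,q\}\le 11$, the surface $E(1)_{p,q}$ has a handle decomposition without 1-handles.
\end{cor}
\begin{proof}
We have $E(1)_{p,q}\cong E(1)_{T_{p,q}}$ by \cite{FS2}, and $b(T_{p,q})\le\min\{p,q\}$ because $T_{p,q}$ is a closed braid on that many strands.
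Apply Theorem~\ref{main}.
\end{proof}

Using sections in place of vanishing cycles, we also recover the second theorem of \cite{Tan}, with $9$ in place of $4$.

\begin{thm}\label{second}
For every $n\ge1$ and all coprime positive integers $p,q$ with $\min\{p,q\}\le 9$, the surface $E(n)_{p,q}$ has a handle decomposition without 1-handles.
\end{thm}

Sections~\ref{seclog} and \ref{secsecond} are needed only for Theorem~\ref{second}.
Our method leaves the following open.

\begin{que}
Is any bound on $b(K)$ necessary in Theorem~\ref{main}?
\end{que}

\section{Preliminaries}

We write $\nu(\cdot)$ for a tubular neighborhood, and $M=S^3-\nu(K)$ for the compact exterior of a knot $K$.
In $H_1(\partial M\times S^1)$, let $m$, $l$ and $s$ be the classes of the meridian, the longitude and the $S^1$-factor.
Handles can always be rearranged in order of increasing index, so we pay no attention to the order in which those of index at least 2 appear.

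\subsection{Knot-surgery}\label{secknot}
Let $T$ be a regular fiber of $E(n)$, and trivialize the fibration near it as $\nu(T)=T\times D^2$.
Choose any basis $\lambda_1,\lambda_2$ of $H_1(T)$.
Following \cite{FS1}, set
$$E(n)_K=(M\times S^1)\cup_\phi (E(n)-\nu(T)),$$
where $\phi:\partial M\times S^1\to T\times\partial D^2$ sends $m,s,l$ to $\lambda_1,\lambda_2,[\partial D^2]$.
We may take $\phi$ to be a linear map of 3-tori.
Then each fiber $T\times\{z\}$, $z\in\partial D^2$, is identified with a torus of the form $(\text{meridian})\times S^1$.

\subsection{Bridge presentation and the knot exterior}
A \emph{$k$-bridge presentation} of $K$ is a splitting of $S^3$ into balls $B_0,B_1$, each meeting $K$ in $k$ simultaneously boundary-parallel arcs.
The least such $k$ is $b(K)$.
We recall the standard handle decomposition that it gives.

\begin{lem}\label{bridge}
If $K$ has a $k$-bridge presentation, then
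$$M=h^0\cup h^1_1\cup\dots\cup h^1_k\cup(\text{2-handles}).$$
There are disjoint meridians $\mu_1,\dots,\mu_k\subset\partial M$ such that $\mu_i$ runs once over $h^1_i$ and meets no other handle except $h^0$.
\end{lem}
\begin{proof}
Cut $B_1$ along $k-1$ thickened disks into $k$ balls, each containing one unknotted arc of $K$.
As $\nu(K)$ take these balls together with thin tubes around the arcs in $B_0$.
Then $M$ consists of $H=M\cap B_0$ and the thickened disks, which are 2-handles attached to $H$ along $\partial B_0$.

The arcs in $B_0$ are parallel into $\partial B_0$ along disjoint disks $D_1,\dots,D_k$.
Cutting $H$ along these leaves a ball $h^0$, so the disks $D_i\cap H$ are the cocores of 1-handles $h^1_i$.
A meridian $\mu_i$ on the $i$-th tube crosses $D_i$ once and misses the other $D_j$.
\end{proof}

\subsection{Handle decomposition of $M\times S^1$}
Both theorems rest on the next lemma.

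\begin{lem}\label{key}
Suppose that $K$ has a $k$-bridge presentation, and let $m_0,\dots,m_k\subset\partial M$ be disjoint meridians.
Let $c_i\subset m_i\times S^1$ be simple closed curves with
$$[c_0]=s,\qquad [c_i]=m+e_is\quad(e_i\in\mathbb Z,\ 1\le i\le k).$$
Attach 2-handles $C_0,\dots,C_k$ to $M\times S^1$ along these curves, with any framings.
Then the result has a handle decomposition without 1-handles.
\end{lem}
\begin{proof}
Disjoint meridians are parallel in $\partial M$.
After an isotopy of $M$ and a renumbering of $m_1,\dots,m_k$, we may therefore assume that $m_i=\mu_i$ for $i\ge1$ and that $m_0$ is a push-off of $\mu_1$.

Divide $S^1$ into a 0-handle $I$ and a 1-handle $J$, and take the product with the decomposition in Lemma~\ref{bridge}.
This decomposition of $M\times S^1$ has the 0-handle $h^0\times I$ and the 1-handles
$$g_0=h^0\times J,\qquad g_i=h^1_i\times I\quad(1\le i\le k).$$
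Call their union $V$.
All other handles have index 2 or 3.

Now isotope each $c_i$ inside its own torus $m_i\times S^1$, as follows.
\begin{itemize}
\item Make $c_0=\{x\}\times S^1$, where $x\in m_0$ lies outside $h^1_1$.
\item For $i\ge1$, make $c_i$ the graph of a map $m_i\to S^1$ of degree $e_i$ which, near the arc $m_i\cap h^1_i$, is constant with value in the interior of $I$.
\end{itemize}
The curves now miss all the handles of index 2 and 3, so the $C_i$ can be attached directly to $V$.
The curve $c_0$ runs once over $g_0$ and over no other 1-handle.
For $i\ge1$, the curve $c_i$ runs once over $g_i$, and the only other 1-handle it can meet is $g_0$.
Hence the handles can be attached in the order
$$(h^0\times I)\cup(g_0\cup C_0)\cup(g_1\cup C_1)\cup\dots\cup(g_k\cup C_k).$$
In each pair $g_i\cup C_i$, the attaching circle crosses the belt sphere transversely once, so the pair cancels.
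The union is therefore a 4-ball, and the remaining handles have index 2 or 3.
\end{proof}

\subsection{Log-transformation}\label{seclog}
A \emph{log-transformation of multiplicity $p$} removes a fiber neighborhood $T\times D^2$ and reglues it so that the new meridian has degree $\pm p$ over $\partial D^2$.
Doing this on two regular fibers of $E(n)$, with multiplicities $p$ and $q$, gives $E(n)_{p,q}$.
Its diffeomorphism type depends only on $n,p,q$; see \cite{Go} or \cite[Section 8.3]{GS}.

We use the following description, which is essentially \cite[Proposition 2.3]{Tan}.
Let $M$ be the exterior of $T_{p,q}$, a regular fiber of the Seifert fibration of $S^3$ with multiplicities $p,q$.
Write $\partial M=S^1\times\partial D^2$, where the circles $S^1\times\{z\}$ are Seifert fibers and the circles $\{u\}\times\partial D^2$ are meridians.
Away from the two fibers of multiplicities $p$ and $q$, $M$ is a circle bundle over a pair of pants, and this product structure extends over it.
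Thus $M$ arises from $S^1\times D^2$ by surgeries of multiplicities $p,q$ on two fibers.
Multiplying by $S^1$, we obtain, for any identification $T=S^1\times S^1$,
\begin{equation}\label{log}
E(n)_{p,q}=(M\times S^1)\cup_\psi(E(n)-\nu(T)),\qquad \psi((u,z),\theta)=((u,\theta),z).
\end{equation}

\section{Proofs}

\subsection{The vanishing cycles of $E(n)$}
Let $X\to S^2$ be a Lefschetz fibration with regular fiber $F$, possibly with boundary.
Join the base point to the critical values by arcs that are otherwise disjoint, and let $v_1,\dots,v_N\subset F$ be the resulting vanishing cycles.
We use two classical facts; see \cite{Kas}, \cite{Moi} and \cite[Chapter 8]{GS}.

\begin{facts}\label{kas}
The manifold $X$ is obtained from $F\times D^2$ by attaching 2-handles along the curves $v_j\times\{z_j\}$, for distinct points $z_j\in\partial D^2$, and then adding a second copy of $F\times D^2$.
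\end{facts}

\begin{facts}\label{ab}
For $E(n)$ we have $N=12n$, and the arcs can be chosen so that the vanishing cycles are $a,b,a,b,\dots,a,b$, where $a$ and $b$ meet once.
\end{facts}

\begin{lem}\label{cycles}
Given a primitive class $\lambda\in H_1(T)$, the arcs for $E(n)$ can be chosen so that one vanishing cycle is $\pm\lambda$ and the other $12n-1$ have intersection number $\pm1$ with $\lambda$.
\end{lem}
\begin{proof}
In Fact~\ref{ab}, reroute the first arc around the second critical value.
This Hurwitz move replaces one copy of $a$ by $a\pm b$, which has intersection number $\pm1$ with both $a$ and $b$.

Dragging the base point, with the arcs, around a loop applies the monodromy of that loop to all the vanishing cycles.
The twists along $a$ and $b$ generate $SL(2,\mathbb Z)$, so some loop carries $a\pm b$ to $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $k=b(K)$, and choose arcs by Lemma~\ref{cycles} with $\lambda=\lambda_2$.
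By Fact~\ref{kas} and Section~\ref{secknot},
$$E(n)_K=(M\times S^1)\cup(12n\text{ 2-handles})\cup(T\times D^2),$$
and the attaching circles lie in distinct tori $(\text{meridian})\times S^1$.
Suitably oriented, one of them has class $s$, and each of the other $12n-1\ge k$ has a class of the form $m+es$.
By Lemma~\ref{key}, the union of $M\times S^1$, the first of these 2-handles and any $k$ of the others can be built without 1-handles.

What remains is some 2-handles and the piece $T\times D^2$, glued along its whole boundary.
Turned upside down, that piece consists of handles of index $2,3,3,4$.
So no 1-handle is added.\hfill$\Box$

\subsection{Proof of Theorem~\ref{second}}\label{secsecond}
Put $k=\min\{p,q\}\le9$, so that $T_{p,q}$ has a $k$-bridge presentation.
Blowing up the base points of a generic pencil of cubics gives $E(1)$ with nine disjoint sections.
Pulling back by an $n$-fold cyclic cover of $S^2$, branched at two regular values, gives $E(n)$ with nine disjoint sections.
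Take $k$ of them, and trivialize $\nu(T)$ so that they meet it in disks $\{y_i\}\times D^2$.

Outside $\nu(T)$, a neighborhood of the $i$-th section is a 2-handle attached along $\{y_i\}\times\partial D^2$.
The complement in $E(n)$ of neighborhoods of the $k$ sections is a Lefschetz fibration with fiber $\Sigma=T-\bigcup_i\nu(y_i)$.
Applying Fact~\ref{kas} to it, we see that $E(n)$ is built from $T\times D^2$ by adding
\begin{itemize}
\item $k$ 2-handles along the circles $\{y_i\}\times\partial D^2$,
\item $12n$ 2-handles along vanishing cycles $v_j\times\{z_j\}$ with $v_j\subset\Sigma$,
\item a copy of $\Sigma\times D^2$, which contributes only 3- and 4-handles.
\end{itemize}

The curve $v_1$ is non-separating in $T$ and misses the $y_i$.
So we can identify $T$ with $S^1\times S^1$ in such a way that $v_1=\{u_0\}\times S^1$ and $y_i=(u_i,\theta_i)$, with $u_0,\dots,u_k$ distinct.
Replace $T\times D^2$ by $M\times S^1$ as in \eqref{log}, and let $m_i$ be the meridian $\{u_i\}\times\partial D^2$.
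The handle of $v_1$ is now attached along $\{(u_0,z_1)\}\times S^1\subset m_0\times S^1$, and the handle of the $i$-th section along $m_i\times\{\theta_i\}$.
Lemma~\ref{key} applies to these $k+1$ handles with all $e_i=0$.
Every other handle to be attached has index at least 2.\hfill$\Box$

\end{document}
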